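\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,mathrsfs,booktabs,enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal O}
\newcommand{\shf}[1]{\mathscr{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NP}{\mathrm N}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\ext}{\textstyle\bigwedge}

\title[Song's theorem on syzygies of cyclic covers]
{A short proof of Song's theorem on syzygies of cyclic covers of
anticanonical rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

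\begin{document}

\begin{abstract}
Song has shown that, for a smooth nonruled ramified cyclic cover
$\pi\colon X\to S$ of an anticanonical rational surface, $K_X+\pi^*A$ has
Property $\NP_p$ whenever $A$ has degree at least $p+3$ on the curves of
self-intersection at most one. We give a short proof of the full theorem.
Adjunction on a hyperplane section reduces it to the vanishing of $H^1$ for
certain line bundles on $S$. When these groups do not vanish, twisting by one
rational curve kills them, and we find that curve by an elementary
minimization. The proof uses no elliptic fibrations and no Reider-type
separation theorems.
\end{abstract}
\maketitle

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

\subsection{Main result}
By Reider's theorem, very ampleness of an adjoint divisor on a surface can be
tested by intersection numbers. One would like a similar test for Property
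$\NP_p$ of Green and Lazarsfeld, which asks that the embedding be projectively
normal and that the first $p$ steps of the resolution of its ideal be as simple
as possible: quadratic equations, followed by linear syzygies.

Such tests exist for special classes of surfaces; see \cite{AKL} for surfaces
with numerically trivial canonical bundle. On an arbitrary surface $X$,
Bangere and Lacini \cite{BL} proved $\NP_p$ for $K_X+kH$, $k\ge p+3$, when $H$
is ample and basepoint-free. Ampleness alone is not enough: Caucci and Park
\cite{CP} found an ample $H$ for which $K_X+5H$ is not normally generated.

Call a smooth projective rational surface $S$ \emph{anticanonical} if $-K_S$ is
effective. Linear systems on these surfaces were described by Harbourne
\cite{Harbourne}, and their syzygies by Gallego and Purnaprajna \cite{GP}.
Projective normality of their cyclic covers was studied in \cite{RS,Song16},
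and Song recently obtained the following criterion for all $p$.

\begin{theorem}[{Song \cite[Theorem 1.2]{Song}}]\label{thm:main}
Let $S$ be an anticanonical rational surface, and let $\pi\colon X\to S$ be a
ramified cyclic cover, with $X$ smooth and $\kappa(X)\ge0$. Fix an integer
$p\ge0$. If a divisor $A$ on $S$ has $A\cdot C\ge p+3$ for all curves
$C\subset S$ such that $C^2\le1$, then Property $\NP_p$ holds for
$K_X+\pi^*A$.
\end{theorem}

In particular, $K_X+k\pi^*H$ has Property $\NP_p$ for every ample $H$ on $S$
and every $k\ge p+3$.

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:main}. The proof in \cite{Song}, the only earlier one known to
us, has separate arguments for regular covers, rational elliptic surfaces,
Halphen surfaces of higher index, blow-ups of Halphen surfaces, and surfaces of
Picard number at most two. Here a single vanishing criterion serves for all of
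them.

\subsection{Notation and outline of the proof}
Let $r\ge2$ be the degree of $\pi$. There is a divisor $B$ on $S$ such that the
branch divisor $\Gamma$ is a smooth, possibly disconnected, member of $|rB|$,
and
\[
 \pi_*\cO_X\simeq\bigoplus_{j=0}^{r-1}\cO_S(-jB),\qquad
 K_X=\pi^*\bigl(K_S+(r-1)B\bigr).
\]
As in \cite{Song}, we set
\[
 D=K_S+A+(r-1)B,\qquad D_j=D-jB\quad(0\le j<r),\qquad L=\pi^*D=K_X+\pi^*A.
\]
If $R$ is a graded $\Sym V$-module, $K_{a,q}(R;V)$ denotes the homology of
\[
 \ext^{a+1}V\otimes R_{q-1}\longrightarrow\ext^aV\otimes R_q
 \longrightarrow\ext^{a-1}V\otimes R_{q+1}.
\]
For divisors $G,H$ on a projective variety $Y$, we write $K_{a,q}(Y,G;H)$ for
this group when $R_i=H^0(Y,G+iH)$ and $V=H^0(Y,H)$, and we omit $G$ if it is
zero. Property $\NP_p$ for $L$ means that $L$ is very ample and
$K_{a,q}(X;L)=0$ for $0\le a\le p$ and $q\ge2$.

The splitting of $\pi_*\cO_X$ reduces the theorem to the vanishing of
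$K_{a,1}(S,G;D)$ for the divisors $G=D_j+iD$, $i\ge0$. We restrict to a general
curve $C\in|D|$ and apply a theorem of Niu and Park \cite{NP}. This much
follows \cite{Song}. From there we also take the positive part $P$ of $B$, and
the idea of subtracting a rational curve $E$ from $D_j$ and then restoring it,
which \cite[Section~8]{Song} uses on blow-ups of Halphen surfaces. The
simplification comes from three changes.

First, we check the hypothesis of the Niu--Park theorem on $C$ itself. For
$F\in|-K_S|$, adjunction turns it into the statement that $F\cap C$ imposes at
least $p+2$ conditions on the sections of $G|_C$, and this follows from
numerical positivity. No bound on $h^1(S,jB)$ is needed. The only cohomological
condition left is $H^1(S,G-D)=0$ (Proposition~\ref{prop:weight-one}).

Second, we construct $E$ whenever $P^2=0$, using only that $P$ is nef, nonzero
and orthogonal to $K_S$ (Proposition~\ref{prop:curve}). This proposition
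replaces the study of genus-one fibrations in \cite[Sections~6--8]{Song}.

Third, all the separation statements come from one numerical criterion, which
we deduce from Bertini's theorem (Proposition~\ref{prop:separation}).

The whole case distinction is then as follows.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Case & Criterion applied to & Reason for $H^1(S,G-D)=0$\\
\midrule
$i\ge1$ or $j=0$ & $G=D_j+iD$ & Harbourne's theorem, or $G\sim D$\\
$i=0$, $j\ge1$, $P^2>0$ & $G=D_j$ & Kawamata--Viehweg vanishing\\
$i=0$, $j\ge1$, $P^2=0$ & $G=D_j-E$ & Kawamata--Viehweg vanishing\\
\bottomrule
\end{tabular}
\end{center}
Apart from textbook material, we quote the two theorems named in the table and
Voisin's description of Koszul cohomology on a symmetric product. The Niu--Park
theorem is used in \cite{Song} as an external input; we include a short version
of its proof.

Section~\ref{sec:positivity} contains the numerical preliminaries and
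Section~\ref{sec:homological} the vanishing criterion. The branch divisor enters
in Section~\ref{sec:cover}, and $E$ is constructed in Section~\ref{sec:curve}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:completion}.

\medskip
\noindent\textbf{Conventions.}
The ground field is $\mathbb C$. The letter $S$ always denotes an anticanonical
rational surface, $\rho(S)=10-K_S^2$ its Picard number, and $F$ a member of
$|-K_S|$. A \emph{curve} on $S$ is any nonzero effective divisor, and a
\emph{cluster} is a finite subscheme. A divisor is \emph{$k$-very ample} if
every cluster of length $k+1$, and hence every shorter one, imposes independent
conditions on its sections. Divisors have integer coefficients unless they are
called $\QQ$-divisors. We put
\[
 \mu(G)=\inf\{G\cdot C: C\text{ a curve on }S\}.
\]
Thus $G$ is nef exactly when $\mu(G)\ge0$.

\section{Positivity and separation on anticanonical surfaces}
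\label{sec:positivity}

We start by recalling two vanishing theorems.

\begin{theorem}[{Harbourne \cite[Theorem III.1(a)]{Harbourne}}]
\label{thm:harbourne}
If $G$ is a nef divisor on $S$ with $G\cdot F\ge2$, then $|G|$ is
basepoint-free and $H^1(S,G)=0$.
\end{theorem}

\begin{theorem}[{Kawamata--Viehweg vanishing on surfaces; see \cite{Sakai}}]
\label{thm:KV}
If $Q$ is a nef $\QQ$-divisor on $S$ with $Q^2>0$, then
$H^1(S,-\ceil Q)=H^1(S,K_S+\ceil Q)^\vee=0$.
\end{theorem}

No normal crossing hypothesis is required here. Indeed, the multiplier ideal
$\shf J$ of $\ceil Q-Q$ is trivial off a finite set, so the statement follows
from Nadel's vanishing $H^1(S,\shf J(K_S+\ceil Q))=0$
\cite[Theorem~9.4.8]{Lazarsfeld}.

If $G$ is nef, then $h^2(S,G)=h^0(S,-F-G)=0$, and Riemann--Roch gives
\begin{equation}\label{eq:RR}
 h^0(S,G)\ge1+\tfrac12(G^2+G\cdot F).
\end{equation}
If $C$ is an integral curve, the adjunction sequence and the rationality of $S$
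give
\begin{equation}\label{eq:adjoint}
 h^0(S,K_S+C)=p_a(C),\qquad H^1(S,K_S+C)=0.
\end{equation}
If $\rho(S)\le2$, in particular if $S$ has no $(-1)$-curve, then $S$ is $\PP^2$
or a Hirzebruch surface. Its toric boundary is then a reduced anticanonical
divisor with at least three components.

Say that a curve $C$ is \emph{indecomposable} if all members of $|C|$ are
integral. By induction on the degree with respect to an ample divisor, every
curve is linearly equivalent to a sum of indecomposable ones. Hence, for
$m\ge0$, the inequality $\mu(G)\ge m$ may be checked on indecomposable curves.
The next lemma is a variant of \cite[Lemma~2.2]{Song}; see also
\cite[Lemma~4.1]{LH}.

\begin{lemma}\label{lem:indecomposable}
An indecomposable curve $C$ is of one of the following types:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C\simeq\PP^1$ and $C^2<0$;
\item $C\sim F$ and $C^2\le1$;
\item $C\simeq\PP^1$ and $C^2=2-\rho(S)\in\{0,1\}$.
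\end{enumerate}
Consequently, the divisor $A$ of Theorem~\ref{thm:main} has $\mu(A)\ge p+3$.
Also, if $K_S^2\le0$, the only indecomposable curves with $F\cdot C>0$ are the
$(-1)$-curves.
\end{lemma}

\begin{proof}
Suppose that $p_a(C)\ge1$. By \eqref{eq:adjoint}, $C\sim F+Z$ with $Z\ge0$, and
indecomposability forces $Z=0$. By the remark on toric boundaries, $S$ must
contain a $(-1)$-curve $E$, and $C\cdot E=1$. If $C^2\ge2$, then
$h^0(S,C)\ge3>h^0(E,\cO_E(1))$ by \eqref{eq:RR}. Some member of $|C|$ would
then contain $E$, hence equal $E$, which is absurd. So $C$ is of type (b).

Suppose that $p_a(C)=0$ and $d=C^2\ge0$. The sequence
$0\to\cO_S\to\cO_S(C)\to\cO_{\PP^1}(d)\to0$ shows that $|C|$ is basepoint-free.
All its members are integral of arithmetic genus zero, hence smooth. Blowing up
the $d$ base points of a general pencil in $|C|$ therefore gives a
$\PP^1$-bundle over $\PP^1$. Thus $\rho(S)+d=2$, and $C$ is of type (c).

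In all three types $C^2\le1$, which gives the assertion about $A$. If
$K_S^2\le0$, then type (c) does not occur, $F\cdot C\le0$ in type (b), and
$F\cdot C=C^2+2$ in type (a).
\end{proof}

\begin{lemma}\label{lem:span}
Let $k\ge1$, let $G$ be $(k-1)$-very ample, and let $Y$ be a curve with
$G\cdot Y\ge k$. Then the restriction map $H^0(S,G)\to H^0(Y,G|_Y)$ has rank at
least $k+1$.
\end{lemma}

\begin{proof}
A general section $s$ of $G$ cuts out on $Y$ a cluster of length $G\cdot Y$.
Choose a subcluster $Z$ of length $k$. The image of the restriction map surjects
onto $H^0(Z,G|_Z)$, and $s|_Y$ is a nonzero element of the kernel.
\end{proof}

For del Pezzo surfaces the following criterion is due to Di Rocco
\cite{DiRocco}, who used Reider's method. The case $k=1$ is contained in
\cite[Theorem~1.3]{GP}.

\begin{proposition}\label{prop:separation}
Let $k\ge0$. If $\mu(G)\ge k$ and $G\cdot F\ge k+2$, then $G$ is $k$-very ample.
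\end{proposition}

\begin{proof}
For $k=0$ this is Theorem~\ref{thm:harbourne}. Let $k\ge1$; by induction, $G$ is
$(k-1)$-very ample. Suppose that a cluster $Z$ of length $k+1$ is not separated.
Then $W=H^0(S,\shf I_Z(G))$ has codimension at most $k$ in $H^0(S,G)$. By
Lemma~\ref{lem:span}, the base locus of $W$ contains no curve.

We claim that the general member of $|W|$ is integral. If not, Bertini's theorem
shows that $|W|$ is composed with a pencil, which is linear because $S$ is
rational. Thus $G\sim mY$ for a curve $Y$ and some $m\ge2$, and
$\dim W\le m+1$. Note that $mY^2=G\cdot Y\ge k\ge1$. By \eqref{eq:RR},
\[
 m+1\ \ge\ h^0(S,G)-k\ \ge\ 2+\tfrac12(m^2Y^2-k)\ \ge\ 2+\tfrac12m(m-1)Y^2.
\]
This forces $m=2$ and $Y^2=1$, with equality throughout. Hence $k=2$ and
$G\cdot F=4$. But then $Y^2+K_S\cdot Y=-1$ is odd, which contradicts adjunction.

So $Z$ lies on an integral curve $C\in|G|$, and we finish with the usual duality
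argument (cf.\ \cite{CFHR}). The sheaf $\shf F=\shf I_{Z/C}(G)$ is torsion-free
of rank one on $C$, and
\[
 \chi(\shf F)-\chi(\omega_C)=G\cdot F-(k+1)>0.
\]
A nonzero map $\shf F\to\omega_C$ would be injective with cokernel of finite
length, so there is none. Hence $H^1(C,\shf F)=0$, and $G|_C$ separates $Z$. All
sections of $G|_C$ lift to $S$, because $H^1(S,\cO_S)=0$. This contradicts the
choice of $Z$.
\end{proof}

\section{Vanishing of weight-one syzygies}\label{sec:homological}

We first treat curves, and then pass to $S$ through a hyperplane section. The
proof of the next theorem is that of Niu and Park, slightly shortened by using
tensor powers in place of exterior powers. A reader willing to quote the theorem
may skip it.

\begin{theorem}[{Niu--Park \cite[Theorem 1.3]{NP}}]\label{thm:NP}
Let $\shf B$ be a $p$-very ample line bundle and $\shf L$ a globally generated
line bundle on a smooth connected projective curve $C$. If
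\[
 h^1(C,\shf L\otimes\shf B^{-1})\le h^0(C,\shf B)-p-2,
\]
then $K_{p,1}(C,\shf B;\shf L)=0$.
\end{theorem}

\begin{proof}
Put $n=p+1$, $k=h^0(\shf B)-p-2$ and $\shf T=\shf L\otimes\shf B^{-1}$. Let $C_n$
be the symmetric product, $\Xi\subset C_n\times C$ the universal divisor, and
$u,v$ the projections to $C_n$ and $C$. For a line bundle $\shf A$ on $C$, let
$\shf E_{\shf A}=u_*(v^*\shf A|_\Xi)$, and let $\shf S_{\shf A}$ be the descent
of $\shf A^{\boxtimes n}$ to $C_n$. Recall that
$\det\shf E_{\shf A}\simeq\shf S_{\shf A}\otimes\det\shf E_{\cO_C}$. Taking
invariants in the K\"unneth formula gives
\begin{equation}\label{eq:symmetric}
 H^\ell(C_n,\shf S_{\shf A})\simeq
 \Sym^{n-\ell}H^0(\shf A)\otimes\ext^\ell H^1(\shf A).
\end{equation}

Since $\shf B$ is $p$-very ample, the map
$H^0(\shf B)\otimes\cO_{C_n}\to\shf E_{\shf B}$ is surjective. Its kernel
$\shf M=u_*(v^*\shf B(-\Xi))$ is a bundle of rank $k+1$, and
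$R^1u_*(v^*\shf B(-\Xi))\simeq H^1(\shf B)\otimes\cO_{C_n}$. By Voisin's
description of Koszul cohomology \cite[Lemma~1.1]{EL}, the group
$K_{p,1}(C,\shf B;\shf L)$ vanishes if
\[
 H^0(\shf B)\otimes H^0(C_n,\det\shf E_{\shf L})\longrightarrow
 H^0(C_n,\shf E_{\shf B}\otimes\det\shf E_{\shf L})
\]
is surjective. So it suffices that
$\shf M\otimes\det\shf E_{\shf L}\simeq\bigwedge^k\shf M^\vee\otimes\shf S_{\shf T}$
have no $H^1$. This follows from the case $(i,j)=(1,k)$ of the statement
\begin{equation}\label{eq:NP}
 H^i\bigl(C_n,(\shf M^\vee)^{\otimes j}\otimes\shf S_{\shf T}\bigr)=0
 \qquad(0\le j\le k,\ i+j>k),
\end{equation}
which we prove by induction on $j$.

Let $\shf G=v^*(\omega_C\otimes\shf B^{-1})(\Xi)$. By relative duality,
$u_*\shf G$ is a trivial bundle and $R^1u_*\shf G\simeq\shf M^\vee$. On
$C_n\times C^j$, let $\shf F$ be the tensor product of the pullback of
$\shf S_{\shf T}$ and the $j$ pullbacks of $\shf G$. We push $\shf F$ forward to
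each factor.

On the fiber over $y=(y_1,\dots,y_j)\in C^j$, the bundle $\shf F$ restricts to
$\shf S_{\shf T(y_1+\dots+y_j)}$. By \eqref{eq:symmetric}, its $\ell$-th direct
image on $C^j$ is supported on the closed set
\[
 Z_\ell=\bigl\{y: h^0\bigl(\omega_C\otimes\shf T^{-1}(-y_1-\dots-y_j)\bigr)
 \ge\ell\bigr\}.
\]
Every component of $Z_\ell$ has dimension $d\le k-\ell$. For $\ell=0$ this holds
because $j\le k$. For $\ell\ge1$, some coordinate projection maps the component
onto $C^d$, so it contains a point with $d$ general coordinates; hence
$\ell\le h^1(\shf T)-d\le k-d$. The Leray spectral sequence now gives
$H^m(\shf F)=0$ for $m>k$.

By the K\"unneth formula over $C_n$, the $t$-th direct image of $\shf F$ on
$C_n$ is a direct sum of copies of
$(\shf M^\vee)^{\otimes t}\otimes\shf S_{\shf T}$. There is one copy for $t=j$
and none for $t>j$. So the group in \eqref{eq:NP} is the term $E_2^{i,j}$ in the
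top row of the Leray spectral sequence for this projection. No nonzero
differential arrives there, and the targets of those that leave vanish by
induction. Hence it is a subquotient of $H^{i+j}(\shf F)=0$.
\end{proof}

In the rest of this section, $D$ and $G$ are arbitrary divisors on $S$, and
$V=H^0(S,D)$.

\begin{proposition}[Weight-one criterion]\label{prop:weight-one}
Let $p\ge0$, and suppose that
\begin{enumerate}
\item $\mu(D)\ge p+2$ and $D\cdot F\ge p+3$;
\item $\mu(G)\ge p$ and $G\cdot F\ge p+2$;
\item $H^1(S,G-D)=0$.
\end{enumerate}
Then $K_{a,1}(S,G;D)=0$ for $0\le a\le p$.
\end{proposition}

\begin{proof}
The hypotheses persist when $p$ decreases, so we may take $a=p$. By
Proposition~\ref{prop:separation}, $D$ is $(p+1)$-very ample and $G$ is $p$-very
ample.

\smallskip\noindent\emph{Step 1: points on $F$.}
We can choose $F$ so that $G\cdot F_{\mathrm{red}}\ge p+1$. This is clear if
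$|-K_S|$ has a reduced member. Otherwise $S$ contains a $(-1)$-curve. As $F$ is
nonreduced and has degree one on that curve, it has at least two distinct
components, and (ii) gives $G\cdot F_{\mathrm{red}}\ge\max\{2p,1\}\ge p+1$.

By Lemma~\ref{lem:span}, some $p+2$ points of $F_{\mathrm{red}}$ impose
independent conditions on $H^0(S,G)$. Let $Y_1,\dots,Y_{p+2}$ be irreducible
components of $F_{\mathrm{red}}$ through these points, with repetitions allowed,
and consider
\[
 I=\{(x_1,\dots,x_{p+2},C): C\in|D|,\ x_i\in Y_i\cap C,\
 \text{the $x_i$ are distinct}\}.
\]
A general $C\in|D|$ meets each $Y_i$ in $D\cdot Y_i\ge p+2$ distinct points, so
$I$ dominates $|D|$. Since $D$ is $(p+1)$-very ample, $I$ is a projective bundle
over an open subset of $\prod Y_i$, and is therefore irreducible. The open
subset of $I$ where the $x_i$ impose independent conditions on $H^0(S,G)$ is
nonempty, so it also dominates $|D|$.

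Fix a general $C\in|D|$. It is smooth and connected, and we have shown that the
effective divisor $\Sigma=F|_C$ contains $p+2$ points that impose independent
conditions on $H^0(S,G)$.

\smallskip\noindent\emph{Step 2: adjunction.}
Put $\shf L=\cO_C(D)$ and $\shf B=\cO_C(G)$. Then $\shf B$ is $p$-very ample and
$\omega_C\simeq\shf L(-\Sigma)$. Serre duality and Step~1 give
\[
 h^1(C,\shf L\otimes\shf B^{-1})=h^0(C,\shf B(-\Sigma))\le h^0(C,\shf B)-p-2.
\]
By Theorem~\ref{thm:NP}, $K_{p,1}(C,\shf B;\shf L)=0$.

\smallskip\noindent\emph{Step 3: return to the surface.}
Let $s\in V$ define $C$. Since $H^1(S,\cO_S)=0$, the quotient
$\bar V=V/\mathbb Cs$ is $H^0(C,\shf L)$. The element $s$ is a nonzerodivisor on
$R=\bigoplus_{q\in\mathbb Z}H^0(S,G+qD)$, so
\[
 K_{p,1}(S,G;D)\simeq K_{p,1}(R/sR;\bar V).
\]
Now $R/sR$ is a submodule of $\bigoplus_qH^0(C,\shf B\otimes\shf L^q)$, and by
(iii) the two agree in degree zero. By Step~2, a Koszul cycle in
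$\bigwedge^p\bar V\otimes(R/sR)_1$ is the boundary of an element of
$\bigwedge^{p+1}\bar V\otimes H^0(C,\shf B)=\bigwedge^{p+1}\bar V\otimes(R/sR)_0$.
Thus $K_{p,1}(R/sR;\bar V)=0$.
\end{proof}

When (iii) is not available, we shall apply the criterion to $G-E$ and use the
following lemma. Its proof is taken from \cite[Section~8.4]{Song}.

\begin{lemma}[Restoring a rational curve]\label{lem:restore}
Let $D$ be basepoint-free, let $a\ge0$, and let $E\simeq\PP^1$ be a curve on $S$
with $G\cdot E\ge a$ and $H^1(S,D-E)=H^1(S,G-E)=0$. If $K_{a,1}(S,G-E;D)=0$,
then $K_{a,1}(S,G;D)=0$.
\end{lemma}

\begin{proof}
Let $M_D$ be the kernel of $V\otimes\cO_S\to\cO_S(D)$, and put
$\shf W=\bigwedge^{a+1}M_D$. For any divisor $T$, the sequence
$0\to\shf W\to\bigwedge^{a+1}V\otimes\cO_S\to(\bigwedge^aM_D)(D)\to0$ gives
\[
 K_{a,1}(S,T;D)\simeq
 \ker\bigl(H^1(S,\shf W(T))\to\ext^{a+1}V\otimes H^1(S,T)\bigr).
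\]
Taking $T=G-E$, we get $H^1(S,\shf W(G-E))=0$.

Since $H^1(S,D-E)=0$, the map $V\to H^0(E,D|_E)$ is surjective, and so
$H^1(E,M_D|_E)=0$. Hence $M_D|_E$ is a sum of line bundles of degree at least
$-1$. It follows that $\shf W(G)|_E$ is a sum of line bundles of degree at least
$G\cdot E-a-1\ge-1$, and has no $H^1$. The restriction sequence for $E$ now
gives $H^1(S,\shf W(G))=0$.
\end{proof}

\section{The branch divisor}\label{sec:cover}

We return to the situation of Theorem~\ref{thm:main}. The results of this
section are pared-down forms of those in \cite[Section~4]{Song}. Two features of
the cover are used. The components of $\Gamma$ are reduced and pairwise
disjoint. And since $\kappa(X)\ge0$, pushing forward a pluricanonical divisor
gives an effective $\QQ$-divisor
\begin{equation}\label{eq:Delta}
 \Delta\equiv K_S+(r-1)B=D-A.
\end{equation}

\begin{lemma}\label{lem:adjoints}
Let $0\le j<r$.
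\begin{enumerate}
\item One has $\mu(D_j)\ge p$. Moreover $D_j\cdot F\ge p+2$, unless $p=0$ and
$D_j\sim0$.
\item Suppose that $j=0$ or $K_S^2\le0$. Then $(D_j-A)\cdot C\ge-1$ for every
indecomposable curve $C$, and
\[
 \mu(D_j)\ge p+2,\qquad D_j\cdot F\ge p+3.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D_j-A=K_S+(r-1-j)B$. Let $C$ be indecomposable. If $B\cdot C\ge0$, then
$(D_j-A)\cdot C\ge K_S\cdot C$. If $B\cdot C<0$, then $C$ is a component of
$\Gamma$, so $C^2=\Gamma\cdot C=rB\cdot C$, and adjunction gives
\[
 (D_j-A)\cdot C=2p_a(C)-2-(j+1)B\cdot C\ge2p_a(C)-1.
\]
For the three types of Lemma~\ref{lem:indecomposable}, we obtain
\begin{equation}\label{eq:types}
 (D_j-A)\cdot C\ge
 \begin{cases}
  -1&\text{in type (a)},\\
  \min\{-K_S^2,1\}\ge-1&\text{in type (b)},\\
  \rho(S)-4&\text{in type (c)}.
 \end{cases}
\end{equation}
Recall also that $\mu(A)\ge p+3$.

(i) If $\rho(S)\ge3$, type (c) does not occur, so
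$D_j\cdot F\ge\mu(D_j)\ge p+2$. If $\rho(S)\le2$, then
$\mu(D_j)\ge p+\rho(S)-1\ge p$, and the toric boundary shows that
$D_j\cdot F\ge3\mu(D_j)$. This is at least $p+2$ unless $\mu(D_j)=0$. In that
case $p=0$, $S=\PP^2$ and $D_j\sim0$.

(ii) We claim that $(D_j-A)\cdot C\ge0$ in types (b) and (c). If $K_S^2\le0$,
this follows from \eqref{eq:types}, as type (c) does not occur. If $K_S^2>0$ and
$j=0$, then curves of these types are nef, and we use \eqref{eq:Delta}. The
claim gives the first two inequalities, and also the third when $F$ is
indecomposable. Otherwise $F$ is linearly equivalent to a sum of two curves, and
$D_j\cdot F\ge2(p+2)$.
\end{proof}

Let $\Gamma^-$ be the sum of the components of $\Gamma$ of negative
self-intersection, and put
\[
 P=B-\tfrac1r\Gamma^-\equiv\tfrac1r(\Gamma-\Gamma^-).
\]

\begin{lemma}\label{lem:positive-part}
The $\QQ$-divisor $P$ is nef, $P\not\equiv0$, and $P\cdot F=0$ if $P^2=0$.
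Moreover, for $1\le j<r$:
\begin{enumerate}
\item if $P^2>0$, then $H^1(S,-jB)=0$;
\item if $E$ is an integral curve with $P\cdot E>0$, then $H^1(S,-jB-E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $\Gamma-\Gamma^-$ have nonnegative square and are disjoint
from $\Gamma^-$. So $P$ is nef and has degree zero on each component of
$\Gamma^-$, and $P\cdot B=P^2$. By \eqref{eq:Delta},
\[
 0\le P\cdot F\le P\cdot(F+\Delta)=(r-1)P^2.
\]

Suppose that $P\equiv0$. Then $F+\Delta-\frac{r-1}r\Gamma^-\equiv0$. Write this
$\QQ$-divisor as $\Theta_1-\Theta_2$, with $\Theta_1,\Theta_2$ effective and
without common components. Then $\Theta_2^2=\Theta_1\cdot\Theta_2\ge0$. As
$\Theta_2$ is supported on $\Gamma^-$, whose intersection form is negative
definite, $\Theta_2=0$. Hence $\Theta_1\equiv0$, and so $\Theta_1=0$. But every
component of $F$ has coefficient at least $1-\frac{r-1}r>0$ in $\Theta_1$, a
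contradiction.

Since $\ceil{jP}=jB$, assertion (i) follows from Theorem~\ref{thm:KV}. In (ii),
the $\QQ$-divisor $Q=jP+\varepsilon E$ is nef with $Q^2>0$ for small rational
$\varepsilon>0$. The curve $E$ is not a component of $\Gamma^-$, so
$\ceil Q=jB+E$, and Theorem~\ref{thm:KV} applies again.
\end{proof}

\section{An auxiliary rational curve}\label{sec:curve}

To use Lemma~\ref{lem:positive-part}(ii), we need a curve $E$ with $P\cdot E>0$
whose subtraction costs little positivity. We find it by lowering $A$, as in the
classical adjunction process, until it has degree zero on such a curve. The
cover plays no role in this section.

\begin{proposition}\label{prop:curve}
Let $P\not\equiv0$ be a nef $\QQ$-divisor on $S$ with $P\cdot F=0$, and let $A$
be a divisor with $\mu(A)\ge m\ge2$. Then $K_S^2\le0$, and there is a curve
$E\simeq\PP^1$ on $S$ such that
\[
 P\cdot E>0,\qquad F\cdot E\le1,\qquad \mu(A-E)\ge m-2.
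\]
\end{proposition}

\begin{proof}
The inequality $K_S^2\le0$ follows from the Hodge index theorem. Consider the
nef divisors $N$ such that
\begin{equation}\label{eq:N}
 N\cdot F\ge m,\qquad
 N\cdot C\le A\cdot C\quad\text{for every integral curve }C\not\subset F.
\end{equation}
The divisor $A$ is one of them. Choose such an $N$ whose degree with respect to
a fixed ample divisor is minimal.

\smallskip\noindent\emph{Step 1: some curve $E$ has $N\cdot E=0$ and
$P\cdot E>0$.}
Suppose not. Contract $(-1)$-curves of $N$-degree zero, one at a time, for as
long as possible. This gives a birational morphism $\beta\colon S\to S'$ with
$N=\beta^*N'$, where $N'$ is nef and positive on all $(-1)$-curves of $S'$. The
divisor $F'=\beta_*F$ is an effective anticanonical divisor on $S'$.

The exceptional curves of $\beta$ have $N$-degree zero, and hence $P$-degree
zero. So $P=\beta^*P'$, where $P'\not\equiv0$ is nef and $P'\cdot F'=0$. The
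Hodge index theorem gives $F'^2\le0$. By Lemma~\ref{lem:indecomposable}, an
indecomposable curve $C$ on $S'$ with $F'\cdot C>0$ is a $(-1)$-curve, and for
it $N'\cdot C\ge1=F'\cdot C$. Thus $N'-F'$ is nef, and so is its pullback
$N_1=N-\beta^*F'$.

We have $N_1\cdot F=N\cdot F-F'^2\ge m$. If $C\not\subset F$ is integral, then
$\beta_*C$ is zero or an integral curve not contained in $F'$, so
$N_1\cdot C=N\cdot C-F'\cdot\beta_*C\le A\cdot C$. Hence $N_1$ satisfies
\eqref{eq:N}. As $\beta^*F'$ is effective and nonzero, this contradicts the
minimality of $N$.

\smallskip\noindent\emph{Step 2: first properties of $E$.}
Write $E$, up to linear equivalence, as a sum of indecomposable curves. All of
them have $N$-degree zero and one has positive $P$-degree, so we may assume that
$E$ is indecomposable. Since $K_S^2\le0$ and $P\cdot F=0$, it is of type (a) in
Lemma~\ref{lem:indecomposable}. Thus $E\simeq\PP^1$ and $F\cdot E=E^2+2\le1$.

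Every component of $F$ has $P$-degree zero, so $E\not\subset F$. Therefore
$C\cdot E\le1$ for each component $C$ of $F$. Also, $h^0(S,N)\ge2$ by
\eqref{eq:RR}, while $N|_E$ is trivial. Hence $|N-E|\neq\varnothing$.

\smallskip\noindent\emph{Step 3: the bound for $A-E$.}
Let $C$ be an integral curve, and put $k=C\cdot E$. We must show that
$A\cdot C\ge m+k-2$. This is clear for $k\le2$, so let $k\ge3$. Then
$C\not\subset F$ by Step~2.

The divisor $K_S+C+E$ has degree $k-2>0$ on $E$. By \eqref{eq:adjoint}, all
sections of its restriction to $E$ lift to $S$. So $|K_S+C+E|$ is nonempty and
has no base point on $E$. Let $M$ be its moving part and $Z$ its fixed part.
Then $M$ is nef, $Z$ is disjoint from $E$, and
\[
 C+E\sim F+M+Z,\qquad M\cdot E=k-2.
\]
Since $|N-E|\ne\varnothing$, we have $N\cdot M\ge E\cdot M=k-2$. Using
\eqref{eq:N} and $N\cdot E=0$, we conclude that
\[
 A\cdot C\ \ge\ N\cdot C=N\cdot(F+M+Z)\ \ge\ m+k-2.\qedhere
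\]
\end{proof}

\section{Completion of the proof}\label{sec:completion}

We first prove the required vanishing on $S$, and then transfer it to $X$.

\begin{proposition}\label{prop:characters}
Under the hypotheses of Theorem~\ref{thm:main},
\[
 K_{a,1}(S,D_j+iD;D)=0\qquad(0\le a\le p,\ 0\le j<r,\ i\ge0).
\]
\end{proposition}

\begin{proof}
Put $G=D_j+iD$. By Lemma~\ref{lem:adjoints}, hypotheses (i) and (ii) of
Proposition~\ref{prop:weight-one} hold, except when $p=0$ and $G\sim0$. In that
case the group is the cokernel of the identity map of $H^0(S,D)$, and there is
nothing to prove. We turn to hypothesis (iii).

If $i\ge1$ or $j=0$, then by Lemma~\ref{lem:adjoints} the divisor $G-D$ is
either trivial or nef with $(G-D)\cdot F\ge2$. So (iii) holds by rationality or
by Theorem~\ref{thm:harbourne}. If $i=0$, $j\ge1$ and $P^2>0$, then $G-D=-jB$,
and (iii) is Lemma~\ref{lem:positive-part}(i).

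Finally, let $i=0$, $j\ge1$ and $P^2=0$. By Lemma~\ref{lem:positive-part}, we can
apply Proposition~\ref{prop:curve} with $m=p+3$. It shows that $K_S^2\le0$ and
provides $E\simeq\PP^1$ with $P\cdot E>0$, $F\cdot E\le1$ and
$\mu(A-E)\ge p+1$. Writing $D_t-E=(A-E)+(D_t-A)$ and using
Lemma~\ref{lem:adjoints}(ii), we get
\begin{equation}\label{eq:subtracted}
 \mu(D_t-E)\ge p,\qquad(D_t-E)\cdot F\ge p+2\qquad(0\le t<r).
\end{equation}
Moreover, $H^1(S,(D_j-E)-D)=H^1(S,-jB-E)=0$ by
Lemma~\ref{lem:positive-part}(ii). Proposition~\ref{prop:weight-one} therefore
gives $K_{a,1}(S,D_j-E;D)=0$. By \eqref{eq:subtracted} and
Theorem~\ref{thm:harbourne}, $H^1(S,D-E)=H^1(S,D_j-E)=0$. As $D$ is
basepoint-free and $D_j\cdot E\ge p$, Lemma~\ref{lem:restore} yields
$K_{a,1}(S,D_j;D)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\bigoplus_qH^0(X,qL)$, and regard $V=H^0(S,D)$ as a subspace of
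$H^0(X,L)$. The projection formula gives decompositions
\[
 R_q=\bigoplus_{j=0}^{r-1}H^0\bigl(S,D_j+(q-1)D\bigr),
\]
compatible with multiplication by $V$. By Proposition~\ref{prop:characters},
\begin{equation}\label{eq:over-V}
 K_{a,q}(R;V)=\bigoplus_{j=0}^{r-1}K_{a,1}\bigl(S,D_j+(q-2)D;D\bigr)=0
 \qquad(0\le a\le p,\ q\ge2).
\end{equation}

We now enlarge $V$ one dimension at a time (cf.\ \cite[Theorem~3.2]{Song}). If
$V'\subset V''$ are subspaces of $H^0(X,L)$ with $\dim V''/V'=1$, the sequences
$0\to\bigwedge^aV'\to\bigwedge^aV''\to\bigwedge^{a-1}V'\to0$ induce a short
exact sequence of Koszul complexes, and hence exact sequences
\[
 K_{a,q}(R;V')\longrightarrow K_{a,q}(R;V'')\longrightarrow K_{a-1,q}(R;V').
\]
So the vanishing in \eqref{eq:over-V} passes from $V'$ to $V''$. After finitely
many steps we obtain $K_{a,q}(X;L)=0$ for $0\le a\le p$ and $q\ge2$.

The case $a=0$ says that $R$ is generated in degree one. The divisor $L$ is
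ample, since $\pi$ is finite and $D$ is very ample by
Proposition~\ref{prop:separation}. An ample divisor whose section ring is
generated in degree one is very ample \cite[pp.~38--39]{Mumford}. Thus $L$ has
Property $\NP_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL}
D.~Agostini, A.~K\"uronya and V.~Lozovanu,
\emph{Higher syzygies of surfaces with numerically trivial canonical bundle},
Math. Z. \textbf{293} (2019), 1071--1084.

\bibitem{BL}
P.~Bangere and J.~Lacini,
\emph{Syzygies of adjoint linear series on projective varieties},
Duke Math. J. \textbf{174} (2025), 473--499.

\bibitem{CFHR}
F.~Catanese, M.~Franciosi, K.~Hulek and M.~Reid,
\emph{Embeddings of curves and surfaces},
Nagoya Math. J. \textbf{154} (1999), 185--220.

\bibitem{CP}
F.~Caucci and J.~Park,
\emph{Counterexamples to Mukai's conjecture on syzygies of algebraic varieties},
arXiv:2612.39869.

\bibitem{DiRocco}
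S.~Di Rocco,
\emph{$k$-very ample line bundles on del Pezzo surfaces},
Math. Nachr. \textbf{179} (1996), 47--56.

\bibitem{EL}
L.~Ein and R.~Lazarsfeld,
\emph{The gonality conjecture on syzygies of algebraic curves of large degree},
Publ. Math. IH\'ES \textbf{122} (2015), 301--313.

\bibitem{GP}
F.~J.~Gallego and B.~P.~Purnaprajna,
\emph{Some results on rational surfaces and Fano varieties},
J. Reine Angew. Math. \textbf{538} (2001), 25--55.

\bibitem{Harbourne}
B.~Harbourne,
\emph{Anticanonical rational surfaces},
Trans. Amer. Math. Soc. \textbf{349} (1997), 1191--1208.

\bibitem{LH}
M.~Lahyane and B.~Harbourne,
\emph{Irreducibility of $-1$-classes on anticanonical rational surfaces and
finite generation of the effective monoid},
Pacific J. Math. \textbf{218} (2005), 101--114.

\bibitem{Lazarsfeld}
R.~Lazarsfeld,
\emph{Positivity in Algebraic Geometry II},
Springer, Berlin, 2004.

\bibitem{Mumford}
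D.~Mumford,
\emph{Varieties defined by quadratic equations},
in: Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969),
Cremonese, Rome, 1970, 29--100.

\bibitem{NP}
W.~Niu and J.~Park,
\emph{Effective gonality theorem on weight-one syzygies of algebraic curves},
arXiv:2405.13446.

\bibitem{RS}
B.~Rajaguru and L.~Song,
\emph{On the projective normality of double coverings over a rational surface},
arXiv:1512.06312.

\bibitem{Sakai}
F.~Sakai,
\emph{Weil divisors on normal surfaces},
Duke Math. J. \textbf{51} (1984), 877--887.

\bibitem{Song16}
L.~Song,
\emph{On the projective normality of cyclic coverings over a rational surface},
arXiv:1612.06520.

\bibitem{Song}
L.~Song,
\emph{A Reider-type theorem for syzygies of cyclic covers of anticanonical
rational surfaces},
arXiv preprint, November 2026.

\end{thebibliography}

\end{document}
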